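\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}

\title[Ramification divisors and scrolls]{Maximal variation of ramification divisors fails only for scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

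\begin{document}

\begin{abstract}
We prove that the ramification divisor of a general linear projection of a smooth projective variety determines the projection up to finitely many choices, unless the variety is a scroll with large fibers.
In particular, this holds for all threefolds, and whenever the dual variety has codimension at most two. Both bounds are optimal.
Over every smooth projective base of positive dimension we construct scrolls for which it fails.
We also decide the question for the generic rational normal scroll of each dimension and degree. Here the answer involves the Fibonacci numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subsetneq\P^n$ be a smooth, non-degenerate projective variety of dimension $r$.
Projection from a general linear space of codimension $r+1$ presents $X$ as a branched cover of $\P^r$.
Recording the ramification divisor of this cover gives the \emph{projection-ramification map}
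\[
\rho\colon\Gr(n-r,n+1)\dashrightarrow|K_X+(r+1)H|.
\]
One says that $X$ has \emph{maximal variation} if $\rho$ is generically finite onto its image.
Which varieties have this property?

\subsection{Maximal variation}
Flenner and Manaresi \cite{FM} proved maximal variation for incompressible $X$, that is, when every linear projection $X\dashrightarrow\P^r$ is dominant.
Deopurkar, Duryev, and Patel \cite[Theorem~A]{DDP} proved it when the \emph{dual defect}
\[
\delta=n-1-\dim X^*
\]
is zero, and they found rational normal scrolls of each dimension $r\geq4$ for which it fails.
They asked whether only scrolls can fail, and whether all threefolds have maximal variation \cite[\S1.4]{DDP}.
We answer both questions.
By a \emph{scroll} over a smooth projective variety $Y$ we mean a projective bundle $\P E\to Y$ embedded with linear fibers.

\begin{maintheorem}\label{A}
Let $X\subsetneq\P^n$ be a smooth, non-degenerate projective variety of dimension $r$ and dual defect $\delta$.
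If $X$ does not have maximal variation, then $X$ is a scroll over a variety of dimension $m=(r-\delta)/2\geq1$, and
\[
\delta\geq\max\left\{2,\binom{m+1}2\right\}.
\]
In particular, $X$ has maximal variation in each of the following cases:
\begin{enumerate}
\item $X$ is not a scroll;
\item $X^*$ has codimension at most $2$;
\item $\dim X\leq3$.
\end{enumerate}
\end{maintheorem}

The proof combines Theorem~\ref{thm:nonscroll}, Corollary~\ref{cor:threefold}, and Theorem~\ref{thm:higher}.
The fourfold scrolls of \cite{DDP} show that (2) and (3) are optimal.
The theorem of \cite{DDP} allows normal varieties, but ours cannot: the quadric cone in $\P^3$ has $\delta=1$, and its map $\rho$ is a degenerate polarity.

The counterexamples in \cite{DDP} are scrolls over $\P^1$.
In fact every base occurs, and the bound in Theorem~\ref{A} has the correct order of growth.

\begin{maintheorem}\label{B}
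Let $Y$ be a smooth projective variety of dimension $m\geq1$.
For every $\delta>m^2$, there is a scroll over $Y$ of dimension $2m+\delta$ without maximal variation.
\end{maintheorem}

These scrolls are constructed in \S\ref{sec:failure}.

\subsection{Rational normal scrolls}
For a rational normal scroll, the source and target of $\rho$ have equal dimension \cite[Theorem~C]{DDP}, so maximal variation means dominance.
Consider the generic scroll of dimension $r$ and degree $d$, namely the one with balanced splitting type.
By \cite[Theorem~D]{DDP}, $\rho$ is dominant if $d-1$ lies in the semigroup generated by $r-1$ and $2r-1$, and hence for all $d>(r-1)(2r-1)$.
We settle every pair $(r,d)$.
Let $\phi_0=0,\ \phi_1=1,\ \phi_2=1,\dots$ be the Fibonacci numbers.

\begin{maintheorem}\label{C}
For the generic rational normal scroll of dimension $r\geq2$ and degree $d\geq r$, the map $\rho$ is dominant if and only if
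\[
\frac{d-r}{r-1}>\frac{\sqrt5-1}2
\qquad\text{or}\qquad
\frac{d-r}{r-1}\in\left\{\frac{\phi_{2i}}{\phi_{2i+1}}\;\middle|\;i\geq0\right\}
=\left\{0,\frac12,\frac35,\frac8{13},\dots\right\}.
\]
\end{maintheorem}

This is Corollary~\ref{cor:low} for $d\leq2r$ and Proposition~\ref{prop:high} for $d\geq2r$.

In the examples of \cite{DDP}, failure is forced by a positive-dimensional stabilizer, in $\Aut(X/\P^1)$, of the general member of $|K_X+(r+1)H|$.
Whether this is the only obstruction was left open \cite[\S4.2]{DDP}.
Theorem~\ref{C} shows that it is not (Example~\ref{ex:eight}).

\subsection{Further questions}
Our results stop short of a full classification of the scrolls that fail.
For $m\geq2$, Theorems~\ref{A} and~\ref{B} leave open the range $\binom{m+1}2\leq\delta\leq m^2$.
If the base has simple or polystable tangent bundle, Theorem~\ref{thm:higher} reduces this range to the single value $\delta=m^2$.
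We also do not classify the unbalanced rational normal scrolls with maximal variation.
Is the semistability condition of \S\ref{sec:low} the right criterion for them too?

\subsection{Notation and conventions}
We work over $\mathbf C$; the Lefschetz principle extends the results to algebraically closed fields of characteristic zero.
We write $\P E$ for the space of one-dimensional quotients of $E$, and $|F|$ for the space of lines in a vector space $F$.
A point of $|F|$ and a vector representing it have the same name.
The bundle of first order principal parts of $E$ is $P(E)$.

Throughout, $W=H^0(\P^n,\O(1))$ and $c=n-r$.
A projection is a subspace $V\subset W$ of dimension $r+1$.
Its center is $L=V^\perp\subset W^*$, of dimension $c$.
We denote the Grassmannian of projections by $\Gr$, and the affine tangent space of $X$ at $x$ by $\hT_x\subset W^*$.

\subsection{Organization}
Section~\ref{sec:map} contains two preliminary lemmas.
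Section~\ref{sec:nonscroll} reduces Theorem~\ref{A} to scrolls, and Section~\ref{sec:scrolls} completes the proofs of Theorems~\ref{A} and~\ref{B}.
Section~\ref{sec:generic} proves Theorem~\ref{C} and can be read on its own.

\section{The differential of the projection-ramification map}\label{sec:map}

To prove maximal variation, it is enough to find one projection at which $\rho$ is defined and $d\rho$ is injective.
We look among centers spanned by points of $X$.
The idea of letting the center meet $X$ comes from \cite[\S3]{DDP}.

Set $N=(W^*\otimes\O_X)/\hT$, a vector bundle of rank $c$.
The maps $\hT\to(W^*/L)\otimes\O_X$ and $L\otimes\O_X\to N$ have the same determinant.
So if $l_1,\dots,l_c$ is a basis of $L$, the ramification divisor is cut out by $l_1\wedge\dots\wedge l_c\in H^0(\det N)$, and $\rho$ is defined wherever this section is non-zero.

\begin{lemma}\label{lem:tangent}
Suppose $\rho$ is defined at $L$, and $\gamma\in\Hom(L,W^*/L)$ lies in $\ker d\rho$.
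If $x\in X$ and $L\cap\hT_x$ is spanned by a vector $l\neq0$, then $\gamma(l)\in(\hT_x+L)/L$.
\end{lemma}
\begin{proof}
Take $l_1=l$ and lift $\gamma$ to a map $L\to W^*$.
The section $\sum_i l_1\wedge\dots\wedge\gamma(l_i)\wedge\dots\wedge l_c$ is a multiple of $l_1\wedge\dots\wedge l_c$.
Evaluating at $x$ gives $\gamma(l)\wedge l_2\wedge\dots\wedge l_c=0$ in $\det N_x$, and $l_2,\dots,l_c$ are independent in $N_x$.
\end{proof}

A center spanned by points of $X$ is special, but it becomes general modulo a suitable subspace.

\begin{lemma}\label{lem:secant}
Suppose that the projection of $X$ from $\Pi\subset W^*$ has image of dimension at least $q\geq1$.
Then a general subspace of codimension $q$ in $W^*/\Pi$ is spanned by images of points of $X$.
Consequently, $\dim(W^*/\Pi)-q$ general points of $X$ span a general such subspace.
\end{lemma}
\begin{proof}
The closure of the image is irreducible and non-degenerate.
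So its general linear section of codimension $q$ spans the linear space that cuts it out \cite[Proposition~18.10]{Har}.
A dense subset of this section lies in the image itself.
\end{proof}

\section{Maximal variation for varieties that are not scrolls}\label{sec:nonscroll}

We use the following known results.
\begin{enumerate}
\item[(F1)] Suppose $\delta>0$. Then $r-\delta=2m$ for an integer $m\geq1$. A general tangent hyperplane touches $X$ along a linear space of dimension $\delta$, and a line $\ell$ in this space has $N_{\ell/X}\cong\O(1)^{r-m-1}\oplus\O^m$ \cite[Theorems~2.3 and~2.4]{Ein}.
\item[(F2)] The lines on $X$ through a general point $x$ form a smooth closed subscheme of $|T_xX|$. Its affine tangent space at $\ell$ is the fiber at $x$ of the ample part of $T_X|_\ell$ \cite[\S1]{Hwa}.
\item[(F3)] If $X$ is covered by linear spaces of dimension greater than $r/2$, then it is a scroll over a base of dimension $m<r/2$ \cite{Sat}. Such a scroll has dual defect $r-2m$ (see, for example, \cite{IR}).
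\end{enumerate}

\begin{theorem}\label{thm:nonscroll}
If $X$ does not have maximal variation, then $\delta>0$ and $X$ is a scroll over a variety of dimension $(r-\delta)/2$.
\end{theorem}
\begin{proof}
We have $\delta>0$ by \cite[Theorem~A]{DDP}.
Let $m$ be as in (F1), and let $\ell$ be any line with the normal bundle given there.
The sequence $0\to\O^2\to\hT|_\ell\to N_{\ell/X}(-1)\to0$ shows that
\[
\hT|_\ell\cong\O^{r+1-m}\oplus\O(-1)^m.
\]
Put $\Pi_\ell=H^0(\hT|_\ell)=\bigcap_{x'\in\ell}\hT_{x'}$, so that $\dim W^*/\Pi_\ell=c+m$, and put
\[
\Sigma_\ell=\bigcup_{x'\in\ell}|\hT_{x'}/\Pi_\ell|\subset|W^*/\Pi_\ell|.
\]
This is the image of $\P^1\times\P^{m-1}$ under a base-point free subseries of $|\O(1,1)|$, so it has dimension $m$.
Taking limits along arcs in $X$ that meet $\ell$, we see that $\Sigma_\ell$ lies in the closure $X_\ell$ of the projection of $X$ from $\Pi_\ell$.

Let $\ell_0$ be a line along which a general tangent hyperplane touches $X$.
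This hyperplane contains $\Sigma_{\ell_0}$, whereas $X_{\ell_0}$ is irreducible and non-degenerate.
Hence $\dim X_{\ell_0}\geq m+1$.
Choose an irreducible open neighborhood $\mathcal H$ of $\ell_0$ in the Fano scheme of $X$ on which the normal bundle is unchanged and $\dim X_\ell\geq m+1$.
The lines in $\mathcal H$ are free, so they sweep out a dense subset of $X$.

Let $\ell\in\mathcal H$, and let $L'$ be the span of general points $x_2,\dots,x_c\in X$.
By Lemma~\ref{lem:secant}, $L'$ maps isomorphically onto a general subspace of codimension $m+1$ in $W^*/\Pi_\ell$.
Such a subspace misses $\Sigma_\ell$. Thus
\begin{equation}\label{eq:miss}
L'\cap\hT_{x'}=0\qquad\text{for every }x'\in\ell.
\end{equation}
This is an open condition.
So for general $(x,x_2,\dots,x_c)\in X^c$, there is a component $\mathcal H_x\subset|T_xX|$ of the scheme of lines through $x$ whose general member lies in $\mathcal H$ and satisfies \eqref{eq:miss}.
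By (F2), $\mathcal H_x$ is smooth of dimension $r-m-1$, and its embedded tangent space at such a member $\ell$ is $|\Pi_\ell/\langle x\rangle|$.

Now take $L=\langle x,x_2,\dots,x_c\rangle$.
The map $\rho$ is defined at $L$, since $c$ general points of $X$ span a complement to any fixed tangent space.
By hypothesis, $\ker d\rho$ contains some $\gamma\neq0$.
The $c$ general points play symmetric roles, so we may assume $\gamma(x)\neq0$.
By Lemma~\ref{lem:tangent}, $\gamma(x)$ lifts to a vector $w\in\hT_x\setminus\langle x\rangle$.

Let $\ell\in\mathcal H_x$ be general.
By \eqref{eq:miss}, $L'\otimes\O_\ell$ is a sub-bundle of $N|_\ell$, and $L\cap\hT_{x'}=\langle x\rangle$ for all $x'\in\ell$.
Lemma~\ref{lem:tangent}, applied at each $x'$, says that the section $w$ of $N|_\ell$ lies in this trivial sub-bundle.
It vanishes at $x$, so it vanishes identically. That is, $w\in\Pi_\ell$.

Thus the general tangent space of $\mathcal H_x$ passes through the fixed point $w\in|T_xX|$.
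It follows that $\mathcal H_x$ is a cone, and being smooth, it is a linear space.
The corresponding lines sweep out a linear space of dimension $r-m>r/2$ through the general point $x$.
We conclude by (F3).
\end{proof}

\section{Projection-ramification for scrolls}\label{sec:scrolls}

Let $X=\P E$ be a scroll over a variety $Y$ of dimension $m\geq1$, with $\delta=r-2m\geq1$.
The rank of $E$ is $e=m+1+\delta$, and $W\subset H^0(Y,E)$.
For $y\in Y$, put
\[
F_y=E_y^*\subset W^*,\qquad K_y=F_y^\perp\subset W,\qquad T=T_yY.
\]
A section $\lambda\in K_y$ vanishes at $y$, so it has a derivative $d\lambda\colon T\to E_y$.
For $x\in F_y$ and $t\in T$, define $xt\in K_y^*=W^*/F_y$ by $\langle xt,\lambda\rangle=\langle x,d\lambda(t)\rangle$.
Then $\hT_x/F_y=xT$ for $x\neq0$.

Since $X$ is embedded, $xt\neq0$ whenever $x$ and $t$ are non-zero.
So the product defines a morphism
\begin{equation}\label{eq:finite}
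|F_y|\times|T|\longrightarrow|K_y^*|,
\end{equation}
which is finite because $\O(1,1)$ is ample.
Hence, for $0\neq T'\subset T$, the span $F_yT'$ has dimension at least $e+\dim T'-1$.
As $\dim K_y=c+m$, we get $c\geq m+\delta$.
Moreover, the closure of the projection of $X$ from $F_y$ contains the image of \eqref{eq:finite}.
So Lemma~\ref{lem:secant} applies to $\Pi=F_y$ whenever $q\leq r-1$.

Given a projection $V$, set $M_y=V\cap K_y$, so that $M_y^*=W^*/(L+F_y)$.
Define
\[
A_y(x)\colon T\to M_y^*,\qquad t\mapsto xt\bmod L.
\]
Over the open set of $Y$ on which $V$ generates $E$, the spaces $M_y$ form a bundle $M$ of rank $m$, and the ramification divisor has the equation
\begin{equation}\label{eq:det}
\det A_y(x)=0.
\end{equation}
Indeed, $A_y(x)$ is obtained from $\hT_x\to W^*/L$ by dividing both sides by $F_y$.

\subsection{Failure over an arbitrary base}\label{sec:failure}
As in \cite[\S4.2]{DDP}, the examples come from unipotent automorphisms.

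\begin{proof}[Proof of Theorem~\ref{B}]
Fix a very ample line bundle $D$ on $Y$.
Let $E'=D^{\oplus(m+\delta)}$ and $E=E'\oplus D^{\otimes a}$ with $a\gg0$, and let $W=H^0(E)$.
Since $h^0(E')\geq(m+\delta)(m+1)\geq r+1$, a general $V$ maps isomorphically onto a general subspace of $H^0(E')$.
The kernel $M'$ of $V\otimes\O_Y\to E'$ has rank $m+1$.
The cokernel $Q'$ of the derivative $M'\otimes T_Y\to E'$ therefore has rank at least $m+\delta-m(m+1)>0$.

It follows that $\Hom(Q',D^{\otimes a})\neq0$ for large $a$.
One value of $a$ works for all general $V$, because $Q'$ depends only on a point of $\Gr(r+1,H^0(E'))$, and we may choose $a$ at the generic point.
A non-zero homomorphism gives an endomorphism
\[
\psi\colon E\to E'\to Q'\to D^{\otimes a}\subset E
\]
with $\psi^2=0$ and $\psi\circ d\lambda=0$ for all $y$ and all $\lambda\in M_y$.
By \eqref{eq:det}, the projections $(1+s\psi)V$ for $s\in\mathbf C$ all have the same ramification divisor.
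They are pairwise distinct, since $\psi V\neq0$ and $V\cap H^0(D^{\otimes a})=0$.
\end{proof}

\subsection{Scrolls over curves}
Suppose $m=1$.
Choose a general point $y\in Y$, a local coordinate $t$ at $y$, and a local frame of $E$, so that $W\subset E_y[[t]]$.
Let $W_j\subset E_y$ consist of the coefficients of $t^j$ in the elements of $W$ that vanish to order at least $j$.
Since $X$ is embedded, $W_0=W_1=E_y$.

We claim that $W_{j+1}\subset W_j$.
As $y$ is general, an element of $W$ of order at least $j+1$ at $t=0$ extends to a family $(t-s)^{j+1}u(s,t)$ of elements of $W$.
The derivative of this family at $s=0$ lies in $W$ and begins with $-(j+1)u(0,0)t^j$, which proves the claim.
A basis of $E_y$ adapted to the flag $W_\bullet$ now gives
\[
W^0:=\bigoplus_jW_jt^j=H^0\bigl(\P^1,\O(a_1)\oplus\dots\oplus\O(a_r)\bigr)
\]
for some $a_i\geq1$.
Let $X^0\subset\P^n$ be the corresponding smooth rational normal scroll.

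\begin{proposition}\label{prop:osculate}
If $X^0$ has maximal variation, then so does $X$.
\end{proposition}
\begin{proof}
Write $v_i=\sum_jv_{ij}X_j$ in the frame $X_1,\dots,X_r$.
By \cite[\S4.1]{DDP}, the ramification divisor of $\langle v_0,\dots,v_r\rangle$ is cut out by
\[
\omega(v_0,\dots,v_r)=\det\Bigl(v_{i1},\ \dots,\ v_{ir},\ \sum\nolimits_jv_{ij}'X_j\Bigr)_{0\leq i\leq r}\in E_y[[t]].
\]
Complete the $v_i$ to a basis of $W$ by $w_1,\dots,w_c$.
Then $\rho$ is defined and has injective differential exactly when the $1+(r+1)c$ series consisting of $\omega(v_0,\dots,v_r)$ and those obtained by replacing one $v_i$ by one $w_j$ are linearly independent.

Put $W^\epsilon=\{w(\epsilon t)\mid w\in W\}$ for $\epsilon\neq0$.
Starting from a basis of $W$ adapted to the order of vanishing, the elements $\epsilon^{-\operatorname{ord}w}w(\epsilon t)$ form a basis of $W^\epsilon$ that specializes to a basis of $W^0$.
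By hypothesis, the independence condition holds for some basis of $W^0$.
It can be checked on finitely many coefficients, so it holds for some basis of $W^\epsilon$ with $\epsilon\neq0$.
Finally, it is invariant under rescaling $t$, so it holds for $W$.
\end{proof}

\begin{corollary}\label{cor:threefold}
Every threefold scroll over a curve has maximal variation.
\end{corollary}
\begin{proof}
Every smooth rational normal threefold scroll has maximal variation \cite[\S4.3]{DDP}. Apply Proposition~\ref{prop:osculate}.
\end{proof}

\subsection{Scrolls over bases of higher dimension}
Assume from now on that $m\geq2$.
Let $J$ be the Jacobson radical of the finite dimensional algebra $\End(T_Y)$ of global endomorphisms, and let $J_y\subset\End(T)$ be its image at $y$.
Let $\nu=\dim J_y$ for general $y$.
The algebra $J_y$ is nilpotent, hence strictly upper triangular in some basis, so $\nu\leq\binom m2$.
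If $T_Y$ is simple or polystable, then $\nu=0$.

\begin{theorem}\label{thm:higher}
If $m\geq2$ and $1\leq\delta<m^2-\nu$, then $X$ has maximal variation.
\end{theorem}

We first attach an endomorphism of $T_Y$ to each element of $\ker d\rho$.
We then specialize the center so that both are forced to vanish.

Call an $m$-dimensional $M_y\subset K_y$ \emph{stable} if the span $A_y(F_y)T'$ has dimension greater than $\dim T'$ for all $0\neq T'\subsetneq T$.

\begin{lemma}\label{lem:stable}
The subspaces that are not stable have codimension at least $2$ in $\Gr(m,K_y)$.
If $M_y$ is stable, then $d\colon M_y\to\Hom(T,E_y)$ is injective, and every $b\in\End(T)$ with $dM_y\circ b\subset dM_y$ is a scalar.
\end{lemma}
\begin{proof}
Fix $T'$ of dimension $j$.
Since $\dim F_yT'\geq e+j-1$, the condition that $F_yT'\to M_y^*$ have rank at most $j$ has codimension at least $(e-1)(m-j)$.
Letting $T'$ vary leaves codimension at least $(e-1-j)(m-j)\geq2$.

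Suppose $M_y$ is stable.
Taking $j=m-1$ gives $A_y(F_y)T=M_y^*$, which is the injectivity of $d$.
If $dM_y\circ b\subset dM_y$, then there is $a\in\End(M_y^*)$ with $A_y(x)b=aA_y(x)$ for all $x$.
If $b$ is not a scalar, subtract an eigenvalue to make it singular and non-zero.
Stability then gives both $\dim\ker a>\dim\ker b$ and $\dim\im a>\dim\im b$, which is absurd.
\end{proof}

We now regard tangent vectors to $\Gr$ as maps $g\colon V\to W/V$, with transposes $g^*\colon L\to W^*/L$.
Say that $g$ and $b\in\End(T_Y)$ are \emph{compatible at $y$} if for every $\lambda\in M_y$ there is $\sigma\in K_y$ with
\begin{equation}\label{eq:compatible}
\sigma\equiv g(\lambda)\pmod V,\qquad d\sigma=d\lambda\circ b(y).
\end{equation}
Let $\mathcal U\subset\Gr\times Y$ be the open set on which $V\to E_y$ is surjective and $V\to P(E)_y$ is injective.
On $\mathcal U$, each of $g$ and $b$ defines a map of vector bundles $M\to P(E)/V$, and compatibility is the equality of these two maps.
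Call $(g,b)$ \emph{compatible} if it is so at every $y$ with $(V,y)\in\mathcal U$.

\begin{lemma}\label{lem:pair}
If $X$ does not have maximal variation, then every $V\in\Gr$ admits a compatible pair $(g,b)\neq(0,0)$ with $\tr b=0$.
\end{lemma}
\begin{proof}
Such pairs, up to scale, form a closed subset of a projective bundle over $\Gr$.
So it suffices to treat a general $V$.
Then $V$ generates $E$, and by Lemma~\ref{lem:stable}, $M_y$ is stable outside a subset of codimension at least $2$ in $Y$.
Take $0\neq g\in\ker d\rho$.

Let $y$ be general, and view $A=A_y$ as an $m\times m$ matrix of linear forms on $F_y$.
Its rows are general sections in the space $K_y$, which generates the bundle $T^*\otimes\O(1)$ on $|F_y|$.
As $e\geq4$, the submaximal minors of $A$ vanish in codimension $4$ in $F_y$.
Under this hypothesis the Gulliksen--Neg\aa rd complex is exact \cite{GN}.
In particular, every polynomial matrix $G$ with $\tr(\adj(A)G)=0$ has the form $aA+Ab$.
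If $G$ is linear, we may take $a$ and $b$ constant.

Choose a linear lift $\sigma\colon M_y\to K_y$ of $g|_{M_y}$.
The deformation $g$ of $V$ deforms $A$ to $A+\epsilon\dot A$, where $\langle\dot A(x)t,\lambda\rangle=\langle xt,\sigma(\lambda)\rangle$.
By \eqref{eq:det}, $\tr(\adj(A)\dot A)=\kappa\det A$ for a constant $\kappa$.
Applying the previous paragraph to $\dot A-(\kappa/m)A$, we obtain $\dot A=aA+Ab_y$ with $a$ and $b_y$ constant, and we may take $\tr b_y=0$.
Changing $\sigma$ by an endomorphism of $M_y$ removes $a$ and gives \eqref{eq:compatible}.

Thus the map $M\to P(E)/V$ defined by $g$ generically comes from a traceless endomorphism of $T_Y$.
Over the stable locus, the traceless endomorphisms form a sub-bundle of $\mathcal Hom(M,P(E)/V)$, by Lemma~\ref{lem:stable}.
So $b_y$ is regular there, and it extends to $Y$ because the complement has codimension at least $2$.
\end{proof}

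Next we extract a condition at the points where the center meets $X$.

\begin{lemma}\label{lem:base}
Let $(g,b)$ be compatible, and suppose $\Lambda=L\cap F_y\neq0$. Assume that
\begin{enumerate}
\item[(i)] $A_y(F_y)T=M_y^*$, and
\item[(ii)] $A_y(x)t\neq0$ for all non-zero $x\in\Lambda$ and $t\in T$.
\end{enumerate}
Then for every $x\in\Lambda$, the class $g^*(x)$ has a lift $z\in F_y$ such that
\begin{equation}\label{eq:base}
A_y(z)=A_y(x)\,b(y).
\end{equation}
\end{lemma}
\begin{proof}
By (i), $V\otimes\O\to P(E)$ is a sub-bundle near $y$.
Fix $0\neq t\in T$ and an arc $y(s)$ through $y$ with velocity $t$.
For any family $\lambda(s)\in K_{y(s)}$, differentiating the equation $\lambda(s)(y(s))=0$ gives
\begin{equation}\label{eq:leibniz}
\langle x',\lambda'(0)\rangle=-\langle x't,\lambda(0)\rangle\qquad\text{for all }x'\in F_y.
\end{equation}
The kernel of $V\otimes\O\to E$ along the arc is a sub-bundle of rank at least $m$.
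By \eqref{eq:leibniz}, its fiber at $s=0$ lies in $M^t=(A_y(\Lambda)t)^\perp\subset M_y$.
Since $\dim M_y=m+\dim\Lambda$, condition (ii) gives $\dim M^t=m$.
So the fiber equals $M^t$, and $(V,y(s))\in\mathcal U$ for small $s\neq0$.

Lift $g$ to a map $V\to W$.
Any $\lambda\in M^t$ extends to a family $\lambda(s)\in M_{y(s)}$.
For $s\neq0$, compatibility provides $\mu(s)\in V$ such that $\sigma(s)=g\lambda(s)-\mu(s)$ satisfies \eqref{eq:compatible} at $y(s)$.
Since $V\otimes\O\subset P(E)$ is a sub-bundle, $\mu$ is regular at $s=0$, and \eqref{eq:compatible} holds there too.
In particular, $\langle x,g\lambda\rangle=\langle x,\sigma(0)\rangle=0$.

By (ii), the map $|\Lambda|\times|T|\to|M_y^*|$ is finite.
As $m\geq2$, this implies $\bigcap_{t\neq0}A_y(\Lambda)t=0$, so the spaces $M^t$ span $M_y$.
Hence $g^*(x)$ kills $M_y$, and so lifts to some $z\in F_y$.
Using \eqref{eq:leibniz} twice, we find for $\lambda\in M^t$ that
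\[
\langle zt,\lambda\rangle=-\langle z,\lambda'(0)\rangle=-\langle x,\sigma'(0)\rangle=\langle xt,\sigma(0)\rangle=\langle x(bt),\lambda\rangle.
\]
Therefore $A_y(z)t-A_y(x)bt=A_y(x_t)t$ for a unique $x_t\in\Lambda$.
By (ii), $t\mapsto x_t$ is a regular function on $|T|$, so it is constant.
Subtracting this constant from $z$ gives \eqref{eq:base}.
\end{proof}

To analyze \eqref{eq:base}, fix $0\neq x\in F_y$.
For $0\leq q\leq m$, let $Z_q\subset|F_y/\langle x\rangle|$ be the locus of $z$ with $\dim(xT+zT)=m+q$. Then
\begin{equation}\label{eq:strata}
\dim Z_m\leq e-2,\qquad\dim Z_q\leq q-1\quad\text{for }q<m.
\end{equation}
Indeed, since \eqref{eq:finite} is finite, the pairs $(z,t)\in|F_y|\times|T|$ with $zt\in xT$ form a set of dimension at most $m-1$.
Those lying over a non-empty $Z_q$ with $q<m$ form a set of dimension $(\dim Z_q+1)+(m-q-1)$.

\begin{lemma}\label{lem:linear}
Fix $0\neq x\in F_y$, and let $M_y\subset K_y$ be general of dimension $m+k$.
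Suppose $A_y(z)=A_y(x)b$, with $z\in F_y$ and $b\in\End(T)$.
\begin{enumerate}
\item[(a)] If $km\geq e-1$, then $z\in\langle x\rangle$ and $b$ is a scalar.
\item[(b)] If $k=1$, $b\in J_y$, and $\delta+\dim J_y<m^2$, then $z=0$ and $b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $A_y(x)$ is injective, so $z=\alpha x$ forces $b=\alpha$.
In (b), nilpotence then forces $\alpha=0$.
It remains to exclude $z\in Z_q$.

For such a solution, the map $xT+zT\to M_y^*$ has rank at most $m$.
This is a condition of codimension $qk$ on $M_y$.
By \eqref{eq:strata}, a general $M_y$ admits no solution with $q<m$, and in case (a), none with $q=m$ either.

In case (b) with $q=m$, the vectors $zt-x(bt)$ form an $m$-dimensional subspace of $K_y^*$ that annihilates $M_y$.
This condition has codimension $m(m+1)$.
The pairs $(z,b)$ up to scale depend on only $m+\delta+\dim J_y<m(m+1)$ parameters.
\end{proof}

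\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Put $k=1+\lceil\delta/m\rceil$.
Then $km\geq e-1$ and $k\leq\delta+1<c$, and $k\leq\delta$ if $\delta\geq2$.
Let $L$ be spanned by a general $k$-dimensional subspace $\Lambda$ of a general fiber $F_{y_0}$, together with general points $x_1,\dots,x_{c-k}$ of $X$.
Let $(g,b)$ be compatible, with $\tr b=0$.
By Lemma~\ref{lem:pair}, it suffices to prove that $(g,b)=(0,0)$.

\smallskip
\emph{Step 1: $g^*|_\Lambda=0$ and $b\in J$.}
Since $m+k\leq r-1$, Lemma~\ref{lem:secant} shows that $L\cap F_{y_0}=\Lambda$ and that $M_{y_0}$ is general of dimension $m+k$.
Conditions (i) and (ii) of Lemma~\ref{lem:base} hold, because $\dim F_{y_0}T\geq r$ and $\dim(|\Lambda|\times|T|)<m+k$.
Applying Lemmas~\ref{lem:base} and~\ref{lem:linear}(a) to a basis of $\Lambda$, we get $g^*|_\Lambda=0$ and $b(y_0)=0$.
A global endomorphism has constant characteristic polynomial, so every element of the ideal generated by $b$ is nilpotent.
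Hence $b\in J$.

\smallskip
\emph{Step 2: $g^*(x_j)=0$.}
Let $x=x_j$ lie over $y$.
By Lemma~\ref{lem:base}, it suffices to check that $L\cap F_y=\langle x\rangle$, that (i) and (ii) hold, and that \eqref{eq:base} has no non-zero solution in $F_y\oplus J_y$.
For fixed general $x$, these are open conditions on $\Lambda$ and the other points, so one example is enough.

Suppose $\delta\geq2$.
A general subspace of codimension $m+1$ in $K_y^*$ meets the image of $F_{y_0}$ in dimension $\delta\geq k$, and it is spanned by points of $X$.
So it is spanned by a suitable $\Lambda$ and $c-k-1$ points.
Thus $M_y$ is general of dimension $m+1$.
Conditions (i) and (ii) follow as in Step~1, and Lemma~\ref{lem:linear}(b) gives the rest.

Suppose $\delta=1$, so that $k=2$ and $e=m+2$.
Choose $0\neq t_0\in T$ killed by $J_y$, and a general $\lambda\in K_y$ vanishing on $xT$.
By \eqref{eq:strata}, the space $C=\{z\in F_y\mid\langle zT,\lambda\rangle=0\}$ has dimension at most $2$.
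As $y_0$ approaches $y$ in the direction $t$, the image of $F_{y_0}$ in $K_y^*$ tends to $F_yt$.
Since \eqref{eq:finite} is finite, this image does not contain $xt_0$ for general $y_0$.
So it meets each of $xT$ and $Ct_0$ in dimension at most $m-1$.
As $\dim(F_{y_0}\cap\lambda^\perp)\geq m+1$, we can choose $\Lambda\subset F_{y_0}\cap\lambda^\perp$ whose image meets both $xT$ and $Ct_0$ trivially.

The hyperplane $\lambda$ is a general tangent hyperplane of $X$.
Its section is singular only along a line, so it is reduced and irreducible, and therefore spans the hyperplane.
Choose the other $c-3$ points generally on this section.
Then the image of $L$ has codimension $m$ in $\lambda^\perp\subset K_y^*$, and it still meets $xT$ and $Ct_0$ trivially.
This gives $L\cap F_y=\langle x\rangle$ and (ii).
It also gives (i), since $A_y(x)T$ is the hyperplane $\lambda=0$ in $M_y^*$ and $C\neq F_y$.
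Finally, suppose $A_y(z)=A_y(x)b'$ with $b'\in J_y$.
Pairing with $\lambda$ gives $z\in C$, and evaluating at $t_0$ gives $A_y(z)t_0=0$.
Hence $z=0$, and then $b'=0$.

\smallskip
\emph{Step 3: $b=0$.}
We now know that $g=0$.
Let $y\in Y$ be general.
A general subspace of codimension $m$ in $K_y^*$ meets the image of $F_{y_0}$ in dimension $\delta+1\geq k$.
As in Step~2, $M_y$ is therefore general, and hence stable.
Compatibility gives $dM_y\circ b(y)\subset dM_y$, so $b(y)=0$ by Lemma~\ref{lem:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{thm:nonscroll}, $X$ is a scroll with $\delta=r-2m\geq1$.
If $m=1$, then $\delta\geq2$ by Corollary~\ref{cor:threefold}.
If $m\geq2$, then $\delta\geq m^2-\binom m2=\binom{m+1}2$ by Theorem~\ref{thm:higher}.
\end{proof}

\section{Maximal variation for generic rational normal scrolls}\label{sec:generic}

We identify $\ker d\rho$ with the radical of an explicit symmetric bilinear form.
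We then study this form using quiver representations in low degree, and using monomials in high degree.

\subsection{The differential as a symmetric form}
Let $E$ be an ample bundle of rank $r\geq2$ and degree $d$ on $\P^1$, and let $W=H^0(E)$.
Write $S_j=H^0(\O(j))$ for the space of polynomials of degree at most $j$.
A projection $V$ that generates $E$ gives a sequence
\begin{equation}\label{eq:sequence}
0\to\O(-d)\xrightarrow{\ \lambda\ }V\otimes\O\to E\to0.
\end{equation}
Its dual identifies $V^*$ with a base-point free subspace $U\subset S_d$.
Conversely, every base-point free $U\in\Gr(r+1,S_d)$ arises in this way, and a general $U$ gives the balanced bundle $E$.

Define a symmetric bilinear form on $S_d^*\otimes S_{d-2}$ by
\begin{equation}\label{eq:form}
B(\alpha\otimes u,\ \beta\otimes v)=(\alpha\otimes\beta)\bigl((s-t)^2v(s)u(t)\bigr),
\end{equation}
where $\alpha$ acts on the variable $s$ and $\beta$ on $t$.
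Let $B_U$ be its restriction to $U^\perp\otimes S_{d-2}$.

\begin{proposition}\label{prop:form}
The kernel of $d\rho$ at $V$ is isomorphic to the radical of $B_U$.
\end{proposition}
\begin{proof}
View $W\otimes S_d$ as the space of sections of $E\boxtimes\O(d)$ on $\P^1\times\P^1$, with coordinates $(s,t)$.
The tensor $\lambda\in V\otimes U$ vanishes on the diagonal, and up to scale it is the only element of $V\otimes S_d$ that does so.
By the differential construction of \cite[\S4.1]{DDP}, $\rho(V)$ is represented by the restriction of $\lambda/(s-t)$ to the diagonal.
This is non-zero, since $\lambda$ defines a non-constant map $\P^1\to|V|$.

First order deformations of $V$ correspond to deformations $\lambda+\epsilon\sigma$, where $\sigma\in W\otimes U+V\otimes S_d$ vanishes on the diagonal and is taken modulo $\lambda$.
Such a deformation lies in $\ker d\rho$ exactly when it has a representative divisible by $(s-t)^2$, and that representative is unique.
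So $\ker d\rho$ is the kernel of
\[
(s-t)^2\colon H^0(E(-2))\otimes S_{d-2}\longrightarrow(W/V)\otimes(S_d/U).
\]
The connecting maps of \eqref{eq:sequence} and Serre duality give $W/V=S_{d-2}^*$ and $H^0(E(-2))=U^\perp$.
Under these identifications, multiplication $H^0(E(-2))\to W/V$ by a quadratic polynomial is the transpose of multiplication $S_{d-2}\to S_d/U$.
The displayed map is therefore the one associated to $B_U$.
\end{proof}

\subsection{Scrolls of low degree}\label{sec:low}
Put $P=H^0(E(-2))$ and $Q=W/V$, of dimensions $p=d-r$ and $q=d-1$.
Choose a basis $\chi_1,\chi_2,\chi_3$ of $S_2$ with $(s-t)^2=\sum\chi_i(s)\chi_i(t)$.
Let $T_i\colon P\to Q$ be multiplication by $\chi_i$.
On $U^\perp\otimes S_{d-2}=\Hom(Q,P)$, the form \eqref{eq:form} becomes
\[
B_T(Z,Z')=\sum_{i=1}^3\tr(T_iZT_iZ').
\]
This makes sense for any triple $T=(T_1,T_2,T_3)$ of linear maps $P\to Q$.
Recall that $T$ is \emph{semistable} if $p\dim Q'\geq q\dim P'$ whenever $P'\subset P$ and $Q'\subset Q$ satisfy $T_iP'\subset Q'$ for all $i$.

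\begin{proposition}\label{prop:kronecker}
Let $p,q>0$, and let $T$ be a general triple.
Then $B_T$ is non-degenerate if and only if $T$ is semistable.
\end{proposition}
\begin{proof}
The radical is the kernel of $Z\mapsto\sum T_iZT_i$.
If $T_iP'\subset Q'$ for all $i$, this map sends $\Hom(Q,P')$ to $\Hom(P,Q')$.
So non-degeneracy implies semistability.

Conversely, suppose the general $T$ is semistable and has some $Z\neq0$ in its radical.
The rank of $B_T$ is constant near $T$, so $Z$ extends to a local section of the radical.
Differentiating $B_T(Z,Z)=0$ in an arbitrary direction $\dot T$ gives $\sum\tr(\dot T_iZT_iZ)=0$.
Hence
\begin{equation}\label{eq:two}
\sum T_iZT_i=0\qquad\text{and}\qquad ZT_iZ=0\quad(i=1,2,3).
\end{equation}
We will show that there are too few pairs $(T,Z)$ with these properties. Set
\[
P_1=\im Z,\quad Q_2=\ker Z,\quad Q_1=\sum T_iP_1,\quad P_2=\bigcap T_i^{-1}Q_2.
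\]
By \eqref{eq:two}, we have flags $P_1\subset P_2\subset P$ and $Q_1\subset Q_2\subset Q$.
Denote the dimensions of their successive quotients by $(z,p_0,\alpha)$ and $(\beta,q_0,z)$, where $z$ is the rank of $Z$.
The maps $T_i$ and $Z$ give a complex
\begin{equation}\label{eq:complex}
P/P_2\hookrightarrow(Q/Q_2)^3\cong P_1^3\twoheadrightarrow Q_1,
\end{equation}
so $\alpha+\beta\leq3z$.
Semistability, applied to $(P_1,Q_1)$ and $(P_2,Q_2)$, gives $\beta/z\geq q/p$ and $\alpha/z\geq p/q$.
In particular, $\alpha\beta\geq z^2$.

Now count the pairs with fixed $z,\alpha,\beta$.
The two flags and the isomorphism $Z\colon Q/Q_2\to P_1$ depend on
\[
(zp_0+z\alpha+p_0\alpha)+(\beta q_0+\beta z+q_0z)+z^2
\]
parameters.
The inclusions $T_iP_j\subset Q_j$ impose $3z(p_0+q_0+z)$ conditions on $T$.
Once the surjection in \eqref{eq:complex} is chosen, the vanishing of the composite imposes $\alpha\beta$ further conditions.
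So the pairs form a family of dimension at most $3pq+\Delta$, where
\begin{align*}
\Delta&=p_0(\alpha-2z)+q_0(\beta-2z)+z(\alpha+\beta)-2z^2-\alpha\beta\\
&\leq p_0(\alpha-2z)+q_0(\beta-2z)-(\alpha\beta-z^2).
\end{align*}
One of these families dominates the space of triples, and $Z$ can be scaled. For that family, $\Delta\geq1$.

We claim that $\Delta\leq0$.
This is clear if $\alpha,\beta\leq2z$.
Otherwise, by the symmetry of the inequalities, assume $\beta>2z$.
By homogeneity, rescale all the numbers so that $z=1$.
From $q\leq\beta p$ we get $q_0\leq\beta p_0+\alpha\beta-1$, and hence
\[
\Delta\leq p_0\bigl(\alpha-2+\beta(\beta-2)\bigr)+(\beta-3)(\alpha\beta-1).
\]
The second term is at most zero.
So is the first, because $\beta-2\leq1-\alpha$ gives
\[
\alpha-2+\beta(\beta-2)\leq\alpha+\beta-2-\alpha\beta\leq0.
\]
This contradiction completes the proof.
\end{proof}

The dimensions $0<p<q$ for which a general triple is semistable are known \cite[Theorem~4]{Kac}, \cite[Theorem~6.1]{Sch}.
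If $q/p<(3+\sqrt5)/2$, the general triple is stable.
Otherwise it is a direct sum of copies of two stable triples, of dimensions $(\phi_{2i},\phi_{2i+2})$ and $(\phi_{2i+2},\phi_{2i+4})$ for some $i\geq0$.
It is then semistable exactly when only one of the two occurs, that is, when $q/p=\phi_{2j+2}/\phi_{2j}$ for some $j\geq1$.
The same numbers govern the semistability of Steiner bundles on $\P^2$; see \cite{Hui}.

\begin{corollary}\label{cor:low}
Theorem~\ref{C} holds for $r\leq d\leq2r$.
\end{corollary}
\begin{proof}
If $d=r$, then $U^\perp=0$, so $d\rho$ is injective.
Otherwise $E=\O(1)^{2r-d}\oplus\O(2)^{d-r}$, and multiplication identifies $P\otimes S_2$ with the subspace $H^0(\O(2)^{d-r})$ of $W$.
The triple $T$ is the restriction of $W\to W/V$ to this subspace.
So a general $V$ gives a general triple.
Apply Propositions~\ref{prop:form} and~\ref{prop:kronecker}, and note that $p/(q-p)=(d-r)/(r-1)$.
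\end{proof}

\begin{example}\label{ex:eight}
Let $E=\O(1)^4\oplus\O(2)^4$.
Here $(d-r)/(r-1)=4/7$, so $\rho$ is not dominant.
On the other hand, no non-zero endomorphism of $E$ kills the section
\[
(1,t^2,t^4,t^6;\ t^8,t^9,t^{10},t^{11})\in H^0(E(10))=H^0(X,K_X+9H).
\]
The same is then true of a general section.
So the general member of $|K_X+9H|$ has trivial stabilizer in $\Aut(X/\P^1)$.
\end{example}

\subsection{Scrolls of high degree}
For $d\geq2r$ we start from a space $U$ spanned by monomials, with the following exponents.

\begin{lemma}\label{lem:exponents}
If $d\geq2r$, there are integers $0=e_0<e_1<\dots<e_r=d$, with consecutive differences at least $2$, such that
\begin{equation}\label{eq:additive}
e_{i+j-1}<e_i+e_j\leq e_{i+j}\qquad(i,j\geq1,\ i+j\leq r).
\end{equation}
Moreover $e_i+e_{r-i}=d$ for all $i$, except that $e_{r/2}=(d-1)/2$ when $r$ is even and $d$ is odd.
\end{lemma}
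\begin{proof}
Write $d=ar+h$ with $a\geq2$ and $0\leq h<r$, and put $\theta=(r+1)/(h+1)>1$.
For $0\leq l\leq h+1$, let $p_l=\lceil l\theta\rceil$ if $2l\leq h+1$, and $p_l=\lfloor l\theta\rfloor$ otherwise.
This sequence is non-decreasing, with $p_0=0<p_1$ and $p_h<p_{h+1}=r+1$.
For $l+l'\leq h+1$, we have
\[
p_l+p_{l'}-2\leq p_{l+l'}\leq p_l+p_{l'}.
\]
The first inequality holds because each rounding error is less than $1$.
For the second, at most one of $p_l,p_{l'}$ is defined by rounding down, and if one is, then so is $p_{l+l'}$.

For $0\leq i\leq r$, set $u_i=\max\{l\mid p_l\leq i\}$ and $e_i=ai+u_i$.
Given $i,j$ as in \eqref{eq:additive}, put $l=u_i$ and $l'=u_j$.
Then $l+l'\leq h$, since otherwise $r+1\leq p_l+p_{h+1-l}\leq i+j$.
So $p_{l+l'}\leq i+j$, which gives $u_i+u_j\leq u_{i+j}$.
If $l+l'+2\leq h$, then $p_{l+l'+2}\geq p_{l+1}+p_{l'+1}-2\geq i+j$.
So in all cases $u_{i+j-1}\leq u_i+u_j+1$.
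Since $a\geq2$, we obtain \eqref{eq:additive}.

Finally, $u_i$ counts the terms among $p_1,\dots,p_h$ that are at most $i$.
We have $p_l+p_{h+1-l}=r+1$, except that $p_{(h+1)/2}=r/2+1$ when $r$ is even and $h$ is odd.
Hence $u_i+u_{r-i}=h$, except that $2u_{r/2}=h-1$ in that case.
\end{proof}

\begin{proposition}\label{prop:high}
If $d\geq2r$, then $\rho$ is dominant for the generic rational normal scroll of dimension $r$ and degree $d$.
\end{proposition}
\begin{proof}
Non-degeneracy of $B_U$ is an open condition on $\Gr(r+1,S_d)$, so one example suffices.
Let $\mathcal E=\{e_0,\dots,e_r\}$ be as in Lemma~\ref{lem:exponents}, let $\mathcal E'$ be its complement in $\{0,\dots,d\}$, and take $U=\langle t^{e_0},\dots,t^{e_r}\rangle$.
Let $\varepsilon_0,\dots,\varepsilon_d$ be the basis of $S_d^*$ dual to the monomials.
Then $U^\perp\otimes S_{d-2}=\bigoplus_kG_k$, where $G_k$ consists of the tensors
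\[
Z_f=\sum_jf(j)\,\varepsilon_{j-k}\otimes t^{j-1}
\]
with $f$ supported on $(\mathcal E'+k)\cap(0,d)$.
By \eqref{eq:form}, $G_k$ is orthogonal to $G_{k'}$ unless $k+k'=0$, and
\[
B(Z_f,\ \varepsilon_j\otimes t^{j-k-1})=f(j+1)-2f(j)+f(j-1).
\]
Interpolate $f$ linearly between integers.
The part of the radical in $G_k$ is then the space of continuous piecewise linear functions on $[0,d]\cap[k,k+d]$ that bend only at points of $\mathcal E$, and vanish at both endpoints and on $\mathcal E+k$.

\smallskip
\emph{Step 1: the radical meets $G_k$ trivially for $k\geq0$.}
This is an instance of the Schoenberg--Whitney criterion \cite{SW}, which we check directly.
We may assume $e_l\leq k<e_{l+1}$ for some $l<r$.
Put $x_0=k$ and $x_i=e_{l+i}$ for $1\leq i\leq r-l$.
By \eqref{eq:additive}, the zeros $y_i=k+e_i$ of $f$ satisfy
\[
x_{i-1}<y_i<x_{i+1}\qquad(1\leq i<r-l).
\]
If $f\neq0$, choose a maximal string $x_i,\dots,x_j$ on which $f$ is nowhere zero.
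Then $f$ has at most $j-i$ zeros in $(x_{i-1},x_{j+1})$.
But this interval contains $y_i,\dots,y_j$, a contradiction.

\smallskip
\emph{Step 2: negative degrees.}
For $k\geq0$, we have
\[
\dim G_k=\#\{j\in d-\mathcal E'\mid j>k\},\qquad\dim G_{-k}=\#\{j\in\mathcal E'\mid j>k\}.
\]
If $\mathcal E=d-\mathcal E$, these numbers agree, and Step~1 shows that $B_U$ is non-degenerate.

Otherwise $r=2r_0$ and $d=2k_0+1$, with $e_{r_0}=k_0$.
The set $d-\mathcal E'$ is obtained from $\mathcal E'$ by replacing $k_0+1$ with $k_0$.
So the radical is spanned by a single tensor $Z_f\in G_{-k_0}$.
The function $f$ is defined on $[0,k_0+1]$ and bends only at $e_1,\dots,e_{r_0}$.
For $1\leq i<r_0$, it vanishes at
\[
e_{r_0+i}-e_{r_0}=e_{r_0}+1-e_{r_0-i},
\]
which lies strictly between $e_i$ and $e_{i+1}$ by \eqref{eq:additive}.
Since $f\neq0$, all of $f(e_1),\dots,f(e_{r_0})$ are therefore non-zero.
In particular, $f(1)f(k_0)\neq0$.

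\smallskip
\emph{Step 3: removing the radical.}
In this remaining case, deform $U$ to $U_\tau$ by replacing the basis element $1$ with $1-\tau t^{d-1}$.
Note that $d-1\in\mathcal E'$.
We get a basis of $U_\tau^\perp$ by replacing $\varepsilon_{d-1}$ with $\varepsilon_{d-1}+\tau\varepsilon_0$.
This carries $Z_f$ to $Z_\tau=Z_f+\tau f(k_0)\,\varepsilon_0\otimes t^{k_0-1}$, and
\[
\frac d{d\tau}\Big|_{\tau=0}B(Z_\tau,Z_\tau)=2f(k_0)\,B(\varepsilon_0\otimes t^{k_0-1},Z_f)=2f(k_0)f(1)\neq0.
\]
As $Z_f$ spans the radical of $B_U$, the determinant of $B_{U_\tau}$ has a simple zero at $\tau=0$.
So $B_{U_\tau}$ is non-degenerate for general $\tau$.
\end{proof}

Corollary~\ref{cor:low} and Proposition~\ref{prop:high} together prove Theorem~\ref{C}.

\end{document}
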